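# Three-point fusion in the $W_3$ minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the fusion rules of the $WA_2$ minimal models with the graded spaces obtained from null vectors when two of three points coincide. The dimensions agree for every representation of the $(p,p')$ model if and only if $\min(p,p')\le 4$. In those models we find the graded dimensions explicitly. In each of the others we exhibit a representation with too many states.

## 1 Introduction

Fusion rules can be read off from the null vectors of a single representation. Following Feigin and Fuchs [1], one puts an irreducible representation $L$ at the origin and primary fields at $w$ and at infinity. The Ward identities then make each three-point function a linear form on a quotient of $L$. Watts [2] set this up for the $W_3$, or $WA_2$, algebra. He also let $w$ tend to infinity, where the quotient becomes the graded space

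$$\tilde L=L\,/\,\langle L_{-3},L_{-4},\dots;\,Q_{-4},Q_{-5},\dots\rangle L ,$$

now usually written $L/C_2(L)$. The Proposition in section 2 of [2] states that the dimension does not change in this limit. For a minimal model this means that

$$\dim\tilde L=\sum_{L',L''}N_{LL'}{}^{L''}. \tag{1.1}$$

The Virasoro analogue of (1.1) follows from [1], and (1.1) was checked in [2] for two representations at $c=-114/7$. However, the triangular change of basis used in [2] proves only the inequality $\geq$ (see also [4]), because leading terms can cancel when relations are combined. Later work has concentrated on vacuum representations. Gaberdiel and Gannon [5] found strict inequality for $E_8$ at level one and for many lattice theories, and Song and Zeng [6] proved equality for the vacuum of any classically free vertex algebra. We know of no work deciding (1.1) for the representations of the $WA_2$ minimal models.

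The representations $L(r;s)$ of the $(p,p')$ model are labelled by triples of positive integers $r=(r_0,r_1,r_2)$ and $s=(s_0,s_1,s_2)$ with sums $p$ and $p'$, up to simultaneous rotation. We shall prove the following.

**Theorem.** *Let $p,p'\geq3$ be coprime. Equation (1.1) holds for every irreducible representation of the $(p,p')$ model if and only if $\min(p,p')\le4$. More precisely:*

*(a) In any model, (1.1) holds if two of the $s_i$, or two of the $r_i$, equal 1. The graded dimension of $\tilde L$ is then given by (4.2).*

*(b) If $5\le p<p'$, then (1.1) fails for $L(p-3,2,1;\,p'-4,2,2)$.*

The first sentence follows from (a) and (b), since a triple with sum 3 or 4 has two entries equal to 1. The first failure occurs in the unitary model with $c=6/5$, for a field of weight $1/10$. There $\dim\tilde L\geq79$, while the fusion coefficients add up to 78.

In section 2 we treat null vectors as Fuchsian differential operators, and in section 3 we use this to describe the doubly degenerate representations. Sections 4 and 5 prove the two parts of the theorem.

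## 2 The $WA_2$ algebra and its representations

We normalise the generators as in [2], so that

$$[L_m,Q_n]=(2m-n)Q_{m+n},\qquad [Q_m,Q_n]=\tfrac13(m-n)\Lambda_{m+n}+\cdots .$$

Here $\Lambda$ is the normally ordered square of $L$, and the omitted terms are linear in $L$ or central. Put $\alpha_-=-1/\alpha_+$, $a=\alpha_++\alpha_-$ and $c=2-24a^2$.

Let $\mathfrak h\subset\mathbb C^3$ be the plane of vectors with coordinate sum zero. Let $e_i$ be the projections to $\mathfrak h$ of the unit vectors, and put $\theta=\rho=e_1-e_3$. For $\nu\in\mathfrak h$, the Verma module $V_\nu$ has highest weight vector $v$, with eigenvalues

$$h=\tfrac12(\nu,\nu)-a^2,\qquad q=\nu_1\nu_2\nu_3 .$$

For dominant weights $\lambda,\mu$ of $sl_3$ we put $r_i=\lambda_i-\lambda_{i+1}+1$ and $s_i=\mu_i-\mu_{i+1}+1$ for $i=1,2$, and

$$\nu=\alpha_+(\lambda+\rho)+\alpha_-(\mu+\rho). \tag{2.1}$$

The corresponding $sl_3$ modules have weight multiplicities $j(\beta)$ and $k(\gamma)$. Their dimensions are $d(r_1,r_2)=\frac12r_1r_2(r_1+r_2)$ and $d(s_1,s_2)$.

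We use three known results.

**(A)** If $\nu_i-\nu_j=r\alpha_++s\alpha_-$ with $r,s$ positive integers, then $V_\nu$ contains a highest weight vector of level $rs$ and weight $\nu-r\alpha_+(e_i-e_j)$ [7, 2]. We say it has *type* $(r,s)$.

**(B)** Let $\alpha_+=\sqrt{p'/p}$, and let $r_0=p-r_1-r_2$ and $s_0=p'-s_1-s_2$ be positive. For the weight (2.1), the differences $\nu_1-\nu_2$, $\nu_2-\nu_3$, $\nu_3-\nu_1$ give vectors $S_1v,S_2v,S_0v$ of types $(r_i,s_i)$, which generate the maximal submodule. The quotients $L(r;s)$ are the irreducible modules of a rational, $C_2$-cofinite vertex operator algebra [8, 9]. Each $\tilde L$ is finite dimensional [11].

**(C)** The fusion coefficient of three such representations is the product of the $\widehat{su}(3)$ coefficients at levels $p-3$ and $p'-3$, summed over the three simultaneous rotations of the last field [8, 10].

We first extend to all null vectors an observation made in [3] for $r=1$ or $s=1$.

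**Lemma 1.** *In a highest weight vector of level $n$ in $V_\nu$, the coefficient of $Q_{-1}^nv$ is non-zero.*

*Proof.* Filter $V_\nu$ by giving each $L_{-i}$ weight 2 and each $Q_{-i}$ weight 3. For $k\geq0$, $L_k$ and $Q_k$ induce derivations of the associated graded polynomial ring, of weights 0 and 1. They are given by the commutators, with non-negative modes set to zero. The symbol of the vector is annihilated by $L_k$ for $k>0$ and by $Q_k$ for $k\geq0$.

Suppose the symbol involves a variable other than $Q_{-1}$, and let $l$ be the largest level of such a variable. On the symbol, $Q_{l-1}$ acts as $(3l-1)Q_{-1}\,\partial/\partial L_{-l}$. If $l\geq 2$, then $L_{l-1}$ acts as $(3l-2)Q_{-1}\,\partial/\partial Q_{-l}$. This contradicts the choice of $l$, so the symbol is a multiple of $Q_{-1}^n$. ∎

We normalise this coefficient to 1. A highest weight vector is then determined by its eigenvalues. In particular, the vectors in (A) depend polynomially on $\nu$ and $\alpha_+^{\pm1}$, with rational coefficients.

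Uniqueness has a second consequence.

**(D)** Let $Sv$ and $S'v$ have types $(r,s)$ and $(r',s')$, and belong to roots at an angle of $120^\circ$. Above $S'v$ there are null vectors of types $(r+r',s)$ and $(r,s+s')$. Both lie in the submodule generated by $Sv$, because (A) gives vectors of the same two weights above $Sv$.

### 2.1 Three-point functions

Give $\hbar=-1/w$ degree one. For a highest weight module $M$, graded by level, let $\mathcal F(M)$ be the quotient of $M[\hbar]$ by the images of

$$L_{n-2}+2\hbar L_{n-1}+\hbar^2L_n,\qquad Q_{n-3}+3\hbar Q_{n-2}+3\hbar^2Q_{n-1}+\hbar^3Q_n\qquad(n<0).$$

At $\hbar=0$ this is $\tilde M$, and at $\hbar=1$ it is the Frenkel–Zhu bimodule $\mathcal Z(M)$. The operators

$$x=L_{-1}+\hbar L_0,\qquad y=L_{-2}+\hbar L_{-1},$$
$$z=Q_{-2}+2\hbar Q_{-1}+\hbar^2Q_0,\qquad u=Q_{-3}+2\hbar Q_{-2}+\hbar^2Q_{-1}$$

commute on $\mathcal F(M)$. If the fields at $w$ and at infinity have weights $X/\hbar$ and $X/\hbar+m$, these operators take the values

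$$\begin{aligned}y&=\tfrac12(X,X)-\hbar^2a^2, & u&=X_1X_2X_3,\\ x&=(m,X)+\tfrac12\hbar(m,m), & z&=\textstyle\sum_i m_i\big(X_i^2+\hbar m_iX_i+\tfrac13\hbar^2m_i^2\big).\end{aligned}\tag{2.2}$$

Put $\mathcal O=\mathbb C[x,y,z,u]$. The module $\mathcal F(V_\nu)$ is free over $\mathcal O[\hbar]$, with basis $Q_{-1}^nv$ [3].

At $\hbar=0$ the mode $D=Q_{-1}$ also acts. As in [2], $\tilde V_\nu$ is then the ring of differential operators $A=\mathcal O[D]$, in which

$$[D,f]=\xi f,\qquad \xi=z\partial_x+3u\partial_y+\tfrac23xy\,\partial_z+\tfrac23y^2\partial_u .$$

Its Hilbert series is $H_A=1/\big((1-t)^2(1-t^2)^2(1-t^3)\big)$. A null vector $Sv$ generates the left ideal $AS$. By Lemma 1, $S$ is *monic*: it is homogeneous, of degree $n$ say, with leading term $D^n$.

For a minimal representation, $\mathcal Z(L)$ is the sum of its joint eigenspaces, and their dimensions are the fusion coefficients [11]. Since $\mathcal F(L)$ is finitely generated over $\mathbb C[\hbar]$, we have $\dim\tilde L\geq\dim\mathcal Z(L)$. Equality, which is (1.1), holds exactly when $\mathcal F(L)$ has no $\hbar$-torsion.

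### 2.2 The sum of the fusion coefficients

Let $\Sigma(r)$ be the sum of the entries of the $\widehat{su}(3)$ fusion matrix of $\lambda$ at level $p-3$. By (C), $\dim\mathcal Z(L)=\frac13\Sigma(r)\Sigma(s)$. We need two expressions for $\Sigma$, which are closely related to results in [12]:

$$\Sigma(r)=\tfrac14r_0r_1r_2\,(r_0r_1+r_1r_2+r_2r_0+1)=\sum_\beta d\big(r_0,j(\beta)\big). \tag{2.3}$$

Under fusion with the fundamental representation, a weight has three predecessors, less one for each edge of the alcove on which it lies. By the fusion Pieri rule [13], the products of $\lambda$ with all the weights on one edge have $r_0r_1r_2$ summands in total. Hence

$$3\Sigma(r)-\Sigma(r_0-1,r_1+1,r_2)-\Sigma(r_0,r_1-1,r_2+1)-\Sigma(r_0+1,r_1,r_2-1)=3r_0r_1r_2,$$

with $\Sigma=0$ when a label vanishes. The solution is unique by the maximum principle, and substitution verifies the first formula in (2.3).

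The second formula follows from $\sum j=d(r_1,r_2)$ and $\sum j^2=\frac12r_1r_2(r_1r_2+1)$. The latter is proved by induction, since $\lambda\mapsto\lambda-\theta$ lowers every multiplicity by one.

### 2.3 Null vectors as differential operators

The ring $B=\mathbb C[\mathfrak h]$ is free of rank 6 over $\mathbb C[y,u]$. A hat denotes extension of scalars to $B$, and we write $X_{ij}=X_i-X_j$.

For each $m$, equations (2.2) at $\hbar=0$ define a plane $\Gamma_m$ in the spectrum of $\hat{\mathcal O}=B[x,z]$. The vector field $\xi$ is tangent to it, with $\xi X_i=X_i^2-\frac13(X,X)$. We can therefore restrict operators from $A$ to $A_m=B[D]$. If $X$ is *regular*, that is, has distinct coordinates, then $m\mapsto(x,z)$ is a linear isomorphism.

The only lines in $\mathfrak h$ preserved by $\xi$ are the three walls. They pass through the points $P_i=3e_i$, at which $\xi$ equals the Euler vector field.

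For homogeneous $T\in A_m$ we define the indicial polynomial $\operatorname{ind}_iT$ as follows. Write the coefficients on the left, evaluate them at $P_i$, and replace $D^n$ by $\zeta(\zeta+1)\cdots(\zeta+n-1)$. Then $\operatorname{ind}_i(DT)=(\zeta+\deg T)\operatorname{ind}_iT$. So the fibre of $A_m/A_mT$ at $P_i$ is $\mathbb C[\zeta]/(\operatorname{ind}_iT)$.

**Lemma 2.** *If $S$ has type $(r,s)$ and belongs to $\nu_1-\nu_2$, then*

$$\operatorname{ind}_iS=\prod_\chi\Big(\zeta-h-\tfrac34a^2+3\chi(\chi+m_i)\Big),$$

*where $\chi$ runs over $\nu_1-\frac a2-n\alpha_+-n'\alpha_-$, for $0\le n<r$ and $0\le n'<s$.*

*Proof.* This is a limit of the factorised matrix element of a semi-degenerate field [14], and we derive the case we need.

Take $\hbar=1$. Let the field at $w$ have weight $\sigma=(\frac a2-\varkappa,-\frac a2-\varkappa,2\varkappa)$, with vanishing null vector $Q_{-1}-\varkappa L_{-1}$. Let the field at infinity have weight $\sigma'$. The Ward identities for $Q_0+Q_{-1}$ and $L_0$ show that a three-point function $\varphi$ satisfies

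$$\varphi(Q_{-1}\psi)=\varphi\big((\varkappa L_0-Q_0)\psi\big)+\Big(\prod_b(\sigma'_b+\varkappa)+\tfrac34\varkappa a^2\Big)\varphi(\psi). \tag{2.4}$$

For arbitrary parameters, use (2.4) with $\psi=Q_{-1}^nv$ to define $\varphi$ recursively, starting from $\varphi(v)=1$. Then $\varphi(Sv)$ is a polynomial. It is symmetric in $\sigma'$, with leading term $(\sigma'_1\sigma'_2\sigma'_3)^{rs}$.

Now take (2.1) with $(r_1,s_1)=(r,s)$, and $p,p'$ large. By (C) and the Pieri rule there is a non-zero coupling with

$$\sigma'=\nu-\sum_b(n_b\alpha_++n_b'\alpha_-)e_b,\qquad \varkappa=-\tfrac a2-\tfrac13\sum_b(n_b\alpha_++n'_b\alpha_-),$$

for any non-negative integers with $n_b<r_b$ and $n'_b<s_b$ for $b=1,2$. At these points $\varphi(Sv)=0$. As $r_2,n_2,n_3,p,p'$ vary, they are Zariski dense in each locus $\sigma'_1+\varkappa=\chi$. By symmetry and degree,

$$\varphi(Sv)=\prod_\chi\prod_b(\sigma'_b+\varkappa-\chi).$$

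Restore $\hbar$ by multiplying the values of $\varphi$ at level $n$ by $\hbar^n$. Put $\varkappa=1/\hbar$, keep $\eta_b=\sigma'_b+\varkappa$ fixed for $b=1,2$, and let $\hbar\to0$. Then $X\to P_3$ and $m_3=-\eta_1-\eta_2$. Equation (2.4) becomes

$$\varphi(D^{n+1})=(\zeta+n)\varphi(D^n),\qquad \zeta=h+\tfrac34a^2+3\eta_1\eta_2 .$$

The product becomes $\prod_\chi3(\eta_1-\chi)(\eta_2-\chi)$, which is the stated formula. ∎

Our second tool is a variant of the Hilbert–Burch theorem. Brackets denote left ideals.

**Lemma 3.** *Let $R$ be $\mathcal O$ or $B$. Let $U,S,T_1,T_2\in R[D]$ be monic of orders $n,\,n',\,n+b_1,\,n+b_2$, with $b_1b_2=nn'$ and $T_1S,T_2S\in(U)$. Suppose that:*

- *$M=R[D]/(U,S)$ has support of codimension at least two;*
- *at some point $P_i$ of some plane $\Gamma_m$, the greatest common divisor of $\operatorname{ind}_iT_1$ and $\operatorname{ind}_iT_2$ has degree at most $n$.*

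*Then $TS\in(U)$ if and only if $T\in(T_1,T_2)$. Moreover $M$ has a free resolution of length two over $R$, and its Hilbert series is that of $R[D]$ multiplied by*

$$1-t^n-t^{n'}+t^{n+n'+b_1}+t^{n+n'+b_2}-t^{n+n'+b_1+b_2}.$$

*Proof.* Right multiplication by $S$ maps $R[D]/(T_1)$ to $R[D]/(U)$, with cokernel $M$. These two modules are free of ranks $n+b_1$ and $n$. The kernel is reflexive of rank $b_1$, and contains $D^lT_2$ for $0\le l<b_1$. These elements are independent, since they are independent in the fibre at $P_i$.

The map is onto outside codimension two. So the determinant of the kernel is generated in degree $(n+b_1)n'+\binom{n+b_1}2-\binom n2$. This equals $b_1(n'+n+b_2)+\binom{b_1}2$, the sum of the degrees of our elements. They therefore form a basis of the kernel in codimension one, and hence everywhere. All the assertions follow. ∎

When $(n,n',b_1,b_2)=(r_1s_1,r_2s_2,r_2s_1,r_1s_2)$, we call this six-term polynomial $\Omega(r_1,r_2;s_1,s_2)$. As $t\to1$,

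$$\Omega(r_1,r_2;s_1,s_2)\sim2\,d(r_1,r_2)\,d(s_1,s_2)\,(1-t)^3. \tag{2.5}$$

## 3 Doubly degenerate representations

Let $K=K(\lambda,\mu)$ be the quotient of $V_\nu$ by $S_1v$ and $S_2v$, with $\nu$ as in (2.1). We assume that $\alpha_+>0$, and that one of the following holds:

- $\alpha_+^2$ is irrational;
- $\alpha_+^2=p'/p$, with $r_1+r_2\le p$ or $s_1+s_2\le p'$.

The points $m=\alpha_+\beta+\alpha_-\gamma$, for $\beta$ a weight of $\lambda$ and $\gamma$ a weight of $\mu$, are then distinct. Indeed, a coincidence would need $\beta-\beta'=p\kappa$ and $\gamma-\gamma'=p'\kappa$ for some $\kappa\neq0$ in the root lattice, and one of the two weight diagrams is too small for this.

**Proposition 4.** *The module $\tilde K$ is Cohen–Macaulay of dimension two, with Hilbert series $\Omega(r_1,r_2;s_1,s_2)H_A$. The module $\hat{\mathcal F}(K)$ is free over $B[\hbar]$. For generic $X$ it is the sum of the eigenspaces (2.2) with $m=\alpha_+\beta+\alpha_-\gamma$, of dimensions $j(\beta)k(\gamma)$. This holds both for generic $\hbar$ and for $\hbar=0$.*

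*Proof.* We apply Lemma 3 to $S_1$, $S_2$ and the two operators given by (D). By Lemma 2, the indicial polynomials of the latter have a common factor of degree $r_1s_1$. The remaining values of $\chi$ differ by $n\alpha_+-n'\alpha_-$ with $n,n'>0$. So the cofactors are coprime for generic $m$.

To bound the support, note that the values $\chi_1,\chi_2$ for $S_1,S_2$ satisfy

$$\chi_1-\chi_2=\delta\alpha_++\delta'\alpha_-,\qquad 0<\delta<r_1+r_2,\quad 0<\delta'<s_1+s_2 .$$

This is non-zero by our assumption. So $\operatorname{ind}_iS_1$ and $\operatorname{ind}_iS_2$ are coprime for all but finitely many $m_i$.

The support of $\tilde K$ is a $\xi$-invariant cone. It therefore meets all but finitely many $\Gamma_m$ only in the walls. It also does not contain the whole discriminant hypersurface $4y^3=27u^2$. Hence it has codimension at least two, and Lemma 3 gives the first assertion.

Next fix $\lambda,\mu,\beta,\gamma$. By Lemma 1, the modules $\mathcal F(K)$ form a finitely generated family over $\mathcal O[\hbar,\alpha_+^{\pm1}]$. By (C), the fibre at (2.2) has dimension at least $j(\beta)k(\gamma)$ whenever $X/\hbar$ is a minimal weight far from the walls and $p,p'$ are large. Such points are Zariski dense, so by semicontinuity the bound holds everywhere.

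These lower bounds add up to $d(r_1,r_2)d(s_1,s_2)$. By (2.5) this is the full multiplicity of $\hat K=B\otimes\tilde K$. So the bounds are attained, and since $\hat K$ is Cohen–Macaulay it has no other components and is free over $B$. Thus $\hat{\mathcal F}(K)$ is generated by $d(r_1,r_2)d(s_1,s_2)$ elements. Its rank is at least this number, so it too is free, with the stated eigenspaces. ∎

### 3.1 The equation on one plane

Let $K_m$ be $A_m/(S_1,S_2)$ modulo its $B$-torsion. For $m=\alpha_+\beta+\alpha_-\gamma$ it has rank $jk$, where $j=j(\beta)$ and $k=k(\gamma)$.

Put $\tau_i=\beta_i-\lambda_2$ and $\tau'_i=\gamma_i-\mu_2$. We recall three facts from the Gelfand–Tsetlin rule.

- The multiplicity is $j=\frac12(r_1+r_2-\sum_i|\tau_i|)$.
- The weight spaces with $i$th coordinate $\beta_i$ form an $sl_2$ module. Its summands have dimensions $\delta=r_1-n+n'$, where $0\le n<r_1$, $0\le n'<r_2$ and $n+n'=\beta_i-\lambda_3$. There are at most $\min(r_1,r_2)$ of them, and they decrease in steps of two from $r_1+r_2-1-|\tau_i|$.
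- The summands containing the weight $\beta$ are the $j$ largest.

Let $\Delta_i(\beta)$ be the set of these $j$ dimensions, and define $\Delta_i(\gamma)$ in the same way.

We call $m$ *concordant* if $\tau_i\tau'_i\geq0$ for all $i$, and either $j=\min(r_1,r_2)$ or $k=\min(s_1,s_2)$.

**Proposition 5.** *If $m$ is concordant, then $K_m=A_m/(U)$ with $U$ monic of order $jk$. The roots of $\operatorname{ind}_iU$ are*

$$h+\tfrac34\Big(a^2+m_i^2-(\delta\alpha_++\delta'\alpha_-)^2\Big),\qquad \delta\in\Delta_i(\beta),\quad\delta'\in\Delta_i(\gamma). \tag{3.1}$$

*Proof.* First let $\alpha_+$ be transcendental, and put $n=jk$. Being graded and torsion-free, $K_m$ is locally free away from the origin. Its fibre at $P_i$ is a quotient of $\mathbb C[\zeta]$, so $1,D,\dots,D^{n-1}$ is a basis there.

Let $U=D^n+\ell D^{n-1}+\cdots$ be the operator, with rational coefficients, that annihilates the generator. It is regular at $P_i$, and $\operatorname{ind}_iU$ divides both $\operatorname{ind}_iS_1$ and $\operatorname{ind}_iS_2$. By Lemma 2 the common roots of these are simple, and arise from $\chi_1+\chi_2=-m_i$. This is the Gelfand–Tsetlin condition above. So the roots of $\operatorname{ind}_iU$ have the form (3.1), for some $n$ pairs $(\delta,\delta')$ of dimensions of summands.

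Write $1\wedge D\wedge\cdots\wedge D^{n-1}=f\omega$, where $\omega$ generates $(\Lambda^nK_m)^{**}$ and $f\in B$. We have $f(P_i)\neq0$, and $D\omega=\ell_0\omega$ for a linear form $\ell_0$. Hence $-\ell=\ell_0+\xi f/f$. Summing over the $P_i$, whose sum is zero, shows that the $3n$ indicial roots add up to $3\deg f-3\binom n2$. Comparison with (3.1) gives

$$\tfrac34\Big[n\big(2(\nu,\nu)-a^2+(m,m)\big)-\sum(\delta\alpha_++\delta'\alpha_-)^2\Big]=3\deg f-3\tbinom n2. \tag{3.2}$$

Suppose that $k=\min(s_1,s_2)$; the other case is symmetric. Then $\Delta_i(\gamma)$ contains every possible $\delta'$. The trace of the quadratic Casimir on the weight space $\beta$ gives

$$\sum_i\sum_{\delta\in\Delta_i(\beta)}\delta^2=j\big(2(\lambda+\rho,\lambda+\rho)-1+(\beta,\beta)\big).$$

So the coefficient of $\alpha_+^2$ in (3.2) vanishes, as it must, if the pairs run over $\Delta_i(\beta)\times\Delta_i(\gamma)$. Any other choice has a smaller $\sum\delta^2$. This proves (3.1).

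The mean of $\Delta_i(\beta)$ is $\bar\delta_i=r_1+r_2-j-|\tau_i|$, and similarly for $\gamma$. The constant term of (3.2) now gives

$$\frac{2\deg f}n=jk+\sum_i\bar\delta_i\bar\delta'_i-2(\lambda+\rho,\mu+\rho)-(\beta,\gamma)=\sum_i\big(|\tau_i\tau_i'|-\tau_i\tau'_i\big)=0 .$$

Here we used the two identities

$$jk+\sum_i\bar\delta_i\bar\delta_i'=(r_1+r_2)(s_1+s_2)+\sum_i|\tau_i\tau'_i|,$$
$$2(\lambda+\rho,\mu+\rho)+(\beta,\gamma)=(r_1+r_2)(s_1+s_2)+\sum_i\tau_i\tau_i'.$$

Thus $f$ is constant, and $1,\dots,D^{n-1}$ is a basis of $K_m$. So $U$ has polynomial coefficients.

Finally, $U$ is defined over $\mathbb Q(\alpha_+)$, and is a monic right factor of the monic operators $S_1$ and $S_2$. Gauss's lemma applies, since $A_m$ is a domain over any field. Hence all these factors are defined over $\mathbb Q[\alpha_+^{\pm1}]$, and we may specialise $\alpha_+$. The resulting surjection $K_m\to A_m/(U)$ is between torsion-free modules of equal rank, so it is an isomorphism. ∎

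### 3.2 The third null vector

Now let $L=L(r;s)$ be minimal, so that $\tilde L=\tilde K/AS_0$. The weight of $S_0v$ can be written as (2.1) for either $(\lambda+r_0\theta,\mu)$ or $(\lambda,\mu+s_0\theta)$. By (D), $S_0$ therefore defines maps

$$K(\lambda+r_0\theta,\mu)\longrightarrow K\longleftarrow K(\lambda,\mu+s_0\theta). \tag{3.3}$$

Both source modules satisfy the assumption of this section. Adding $\theta$ to $\lambda$ leaves the $\tau_i$ unchanged, and raises both $j$ and $\min(r_1,r_2)$ by one. So a concordant $m$ remains concordant for both sources. Let $T_1$ and $T_2$ be the operators that Proposition 5 gives for them. Their orders are $(j+r_0)k$ and $j(k+s_0)$.

**Proposition 6.** *If $m$ is concordant, the annihilator of $S_0\in K_m$ is $(T_1,T_2)$. The quotient $K_m/A_mS_0$ has Hilbert series $\Omega(r_0,j;s_0,k)/(1-t)^3$.*

*Proof.* We check the hypotheses of Lemma 3 for $U,S_0,T_1,T_2$. The quotient is finite dimensional because $\tilde L$ is. By (3.3), both $T_1S_0$ and $T_2S_0$ lie in $(U)$.

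By (3.1), the indicial polynomials of $T_1$ and $T_2$ have a common factor of degree $jk$. A root of the first cofactor is labelled by a pair $(\delta,\delta')$, and a root of the second by a pair $(\epsilon,\epsilon')$, where $\delta>\epsilon$ and $\delta'<\epsilon'$. The two roots agree only if $(\delta\mp\epsilon,\delta'\mp\epsilon')$ is an integer multiple of $(p,p')$.

With the minus signs this is impossible, since the two entries have opposite signs. With the plus signs both entries are even, so $\delta+\epsilon\geq2p$. But $\delta+\epsilon\le2(r_0+r_1+r_2-1)<2p$. So the cofactors are coprime. ∎

## 4 The representations with $s_1=s_2=1$

By rotating the labels and exchanging $p$ with $p'$, it is enough to prove part (a) for $\mu=0$. Every $m=\alpha_+\beta$ is then concordant, with $k=1$.

We filter $\hat K$ as one filters the equivariant cohomology of the affine Grassmannian by Schubert cells (compare [16]). List the coset of $\lambda$ modulo the root lattice as $\beta^{(1)},\beta^{(2)},\dots$ in order of increasing length, breaking ties by increasing $(\beta,\rho)$. The number of earlier points on the three root lines through $\beta$ is

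$$e(\beta)=\sum_{\alpha>0}|(\alpha,\beta)|-\#\{\alpha>0:(\alpha,\beta)<0\}.$$

Write $[n]=1+t+\cdots+t^{n-1}$. Lusztig's formula for the intersection cohomology of a Schubert variety [15] reads, for $sl_3$,

$$\sum_\beta t^{e(\beta)}[j(\beta)]=\frac{[r_1][r_2][r_1+r_2]}{[2]}. \tag{4.1}$$

Here $e(\beta)$ is the dimension of a cell and $[j(\beta)]$ is its Kazhdan–Lusztig polynomial. Letting $\lambda$ grow shows that the sum of $t^{e(\beta)}$ over the whole coset is $1/\big((1-t)(1-t^2)\big)$.

Let $I_n\subset\hat{\mathcal O}$ be the ideal of the planes belonging to $\beta^{(1)},\dots,\beta^{(n-1)}$, and put $m=\alpha_+\beta^{(n)}$. Restriction to $\Gamma_m$ embeds $I_n/I_{n+1}$ in $B$.

On the line $m+b(e_i-e_l)$, both $x$ and $z$ are polynomials over $B$ in $bX_{il}$. So each earlier point on that line contributes a factor $X_{il}$ to the restriction. The image of $I_n/I_{n+1}$ therefore lies in a principal ideal with generator of degree $e(\beta^{(n)})$.

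The $I_n$ have zero intersection, and the Hilbert series of these principal ideals add up to that of $\hat{\mathcal O}$. Hence each image is the whole principal ideal. Choose $f_n\in I_n$ restricting to its generator.

Restriction to $\Gamma_m$, followed by division by $f_n$, gives a surjection

$$I_n\hat K/I_{n+1}\hat K\longrightarrow K_m$$

which lowers degrees by $e(\beta^{(n)})$. By Proposition 5, $K_m$ has Hilbert series $[j]/(1-t)^2$. By (4.1) and Proposition 4, the shifted series add up to the Hilbert series of $\hat K$. So all these surjections are isomorphisms.

The subspace $f_n\hat AS_0$ maps onto $A_mS_0$. Hence $I_n\hat L/I_{n+1}\hat L$ is a quotient of $K_m/A_mS_0$. Proposition 6, with (2.5) and (2.3), now gives

$$6\dim\tilde L\le\sum_\beta2\,d\big(r_0,j(\beta)\big)\,d(s_0,1)=2\,\Sigma(r)\Sigma(s)=6\dim\mathcal Z(L).$$

The opposite inequality always holds. So we have equality at every step, which proves (a) and gives

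$$\sum_nt^n\dim\tilde L_n=\frac{\sum_\beta t^{e(\beta)}\,\Omega\big(r_0,j(\beta);s_0,1\big)}{(1-t)(1-t^2)(1-t^3)}. \tag{4.2}$$

At $c=-114/7$, formula (4.2) gives $1+t^2+t^3+t^4+t^6$ for $r=(5,1,1)$, and $(1+t^2)[5]$ for $r=(4,1,2)$. These agree with the two bases found in [2].

## 5 The models with $p,p'\geq5$

Let $5\le p<p'$, and take $\lambda=e_1$ and $\mu=\theta$. This is the representation in part (b). It has $r_0=p-3\geq2$ and $s_0=p'-4\geq2$.

### 5.1 Three small models

By Proposition 4, $\tilde K$ has Hilbert series $(1+t^2)(1+t^3)/(1-t)^2$. So it has $2n^2-4n+8$ states up to level $n$, for $n\geq3$.

By (3.3), $S_0\in\tilde K$ is annihilated by a monic operator of order $s_0+2$. The Hilbert series of $AS_0$ is therefore at most $t^{r_0s_0}(1-t^{s_0+2})H_A$, where

$$H_A=1+2t+5t^2+9t^3+16t^4+25t^5+39t^6+56t^7+\cdots.$$

Counting states up to a suitable level $n$ settles the three models with $p'\le7$.

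| $(p,p')$ | $n$ | states of $\tilde K$ | relations, at most | $\dim\tilde L$, at least | $\frac13\Sigma(r)\Sigma(s)$ |
|---|---|---|---|---|---|
| $(5,6)$ | 9 | 134 | 55 | 79 | 78 |
| $(5,7)$ | 12 | 248 | 94 | 154 | 153 |
| $(6,7)$ | 16 | 456 | 145 | 311 | 306 |

For the remaining models we construct an element of $\hbar$-torsion.

### 5.2 An extra relation

There are 21 points $m=\alpha_+e_b+\alpha_-\gamma$, which form four orbits of the Weyl group. Let $C$ be the orbit with $\gamma=0$. For $b=1,2,3$, let $O_b$ be the orbit of $\alpha_+e_b+\alpha_-\theta$. All points outside $O_3$ are concordant.

Call two points *neighbours* if their difference is a non-zero multiple of a root. Since $|\beta_i-\beta'_i|\le1<p$, distinct points are neighbours exactly when $\beta_i=\beta'_i$ and $\gamma_i=\gamma_i'$ for some $i$. A point of $O_2$ has five neighbours outside $O_2$: one in $C$, two in $O_1$ and two in $O_3$.

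Write $x_m\in B[\hbar]$ for the value of $x$ in (2.2). For $m\in O_2$ put

$$\varpi_m=\prod_{m'}(x_m-x_{m'}),$$

where $m'$ runs over these five neighbours. For the other points put $\varpi_m=0$. Let $\varpi$ act on the eigenspace $m$ of Proposition 4 as $\varpi_m$.

**Lemma 7.** *The operator $\varpi$ preserves $\mathcal F(K)$, and $\varpi S_0$ vanishes in $\mathcal Z(L)$.*

*Proof.* Since $\varpi$ commutes with the Weyl group, we may work with $\hat{\mathcal F}(K)$. This module is free over $B[\hbar]$. So it is enough to show that $\varpi$ agrees with an element of $\hat{\mathcal O}[\hbar]$ locally at each prime of height one.

At the prime $(\hbar)$ the 21 sets of eigenvalues are distinct. At any other prime, those of $m$ and $m'$ coincide only if $X+\hbar m'=g(X+\hbar m)$ for some $g$ in the Weyl group. In codimension one, $g$ must be the reflection in a root $\alpha$ parallel to $m-m'$, and the prime is generated by

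$$(X,\alpha)+\tfrac12\hbar(m+m',\alpha).$$

This form is a non-zero multiple of $x_m-x_{m'}$, and together with $m$ it determines $m'$. So the eigenvalues meet only in pairs, and transversally. We therefore need only check that $\varpi_m\equiv\varpi_{m'}$ modulo $x_m-x_{m'}$.

If at most one of the two points is in $O_2$, this holds by construction. If both are, then $m'=gm$ and the prime is generated by $(X,\alpha)$, so it holds by symmetry. This proves the first assertion.

Now put $\hbar=1$, and consider a point of the support of $\mathcal Z(L)$. There $X=\alpha_+\kappa+\alpha_-\kappa'$ is a minimal weight, with $\kappa$ in the open alcove of size $p$. Suppose that the eigenvalues labelled by $m$ pass through this point. Then $X+m$ is conjugate to a minimal weight, so $\kappa+\beta$ lies on no affine wall. As $\beta$ is minuscule, $\kappa+\beta$ is also in the open alcove.

If the same holds for $m'$, then $X+m'=g(X+m)$ for some $g$. So $\kappa+\beta'-g(\kappa+\beta)$ is $p$ times an element of the root lattice. This forces $g=1$ and $m'=m$.

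Thus near every point of the support, $\varpi$ agrees with an element of $\hat{\mathcal O}$. Since $S_0$ vanishes in $\mathcal Z(L)$, so does $\varpi S_0$. ∎

### 5.3 The relation at coinciding points

**Lemma 8.** *If $p'\geq8$, then $\varpi S_0\neq0$ in $\tilde L$.*

*Proof.* We work at $\hbar=0$, and shall twice use the following remark.

(∗) *Let $g\in\mathcal O$ have degree $n\le5$. Suppose that on each of three distinct root lines there are more than $n$ points $m$ such that $g$ vanishes on $\Gamma_m$. Then $g=0$.*

Indeed, for fixed regular $X$, the polynomial $g$ has degree at most $n$ in $m$, so it vanishes on the three lines. Now $x$ is a coordinate on each line, and $g$ has degree at most two in $z$.

Suppose that $\varpi S_0=TS_0$ in $\tilde K$, where $T=\sum_l g_lD^l\in A$ has degree five. Then $T-\varpi_m$ annihilates $S_0$ in every $K_m$. Note that $s_0\geq4$.

*The orbit $C$.* Here $T_1$ and $T_2$ have orders $2r_0+2\geq6$ and $s_0+2\geq6$. By Proposition 6, $T$ restricts to zero. So every $g_l$ lies in the ideal of these planes, which is generated by

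$$f_2=\alpha_+z+\tfrac23\alpha_+^2y-x^2,\qquad f_3=\prod_i(x-\alpha_+X_i).$$

In particular $T$ has order at most three, and $g_3=c_0f_2$ for a constant $c_0$.

On the planes $m=\alpha_+e_b+\alpha_-\theta$ we have $x=\alpha_+X_b+\alpha_-X_{13}$, and

$$f_2=-a\alpha_-X_{13}^2\quad(b=1),\qquad f_2=-\alpha_-X_{13}(3\alpha_+X_2+\alpha_-X_{13})\quad(b=2).$$

Let $X^*\neq 0$ be a zero of the last factor, on the plane with $b=2$. Since $\alpha_+\neq\pm\alpha_-$, it is regular. At $X^*$,

$$f_2=0,\qquad x=-2\alpha_+X_2\neq0,\qquad f_3=-\alpha_+^2\alpha_-X_{12}X_{13}X_{23}\neq0. \tag{5.1}$$

*The orbits $O_1$ and $O_2$.* On the two planes just described, $f_2$, $f_3$ and $\varpi_m$ are divisible by $X_{13}$. So $X_{13}^{-1}(T-\varpi_m)$ is an annihilator of $S_0$ of degree four. Here $T_2$ has order $s_0+1\geq5$. Hence $T-\varpi_m$ is a left multiple of $T_1$, which has order $r_0+1$. If $r_0\geq3$, it follows that $T=\varpi_m$ on both planes.

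If $r_0=2$, we obtain instead $T-\varpi_m=c_0f_2T_1$, where $T_1=D^3+\ell D^2+\cdots$. We show that $c_0=0$. Write $g_2=c_1xf_2+c_2f_3$, and compare coefficients of $D^2$ on the plane with $b=2$. By (5.1) we get $c_2=0$, and then $c_0\ell=c_1x$.

Suppose that $c_0\neq0$. Since $x(P_i)=3m_i$, the sum of the roots of $\operatorname{ind}_iT_1$ is then an affine function of $m_i$. For $i=1,2,3$, the means $(\bar\delta,\bar\delta')$ in (3.1) are $(4,2)$, $(3,3)$, $(4,2)$, and the sets $\Delta_i$ have equal variances. Also $m_i+\frac13\alpha_+$ takes the values $\alpha_-,\alpha_+,-\alpha_-$. So the three numbers

$$\alpha_-^2-(4\alpha_++2\alpha_-)^2,\qquad \alpha_+^2-9a^2,\qquad \alpha_-^2-(4\alpha_++2\alpha_-)^2$$

are affine in $\alpha_-,\alpha_+,-\alpha_-$. The first and third are equal, so all three are. But the first two differ by $2(\alpha_--\alpha_+)(4\alpha_++3\alpha_-)$, which vanishes only for $(p,p')=(4,3)$. Hence $c_0=0$.

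In all cases, then, $T=\varpi_m$ on $C\cup O_1\cup O_2$.

*The coefficients $g_l$ with $l\geq1$.* These vanish on $C\cup O_1\cup O_2$ and have degree at most four. Write $g_l=f_2g'+f_3g''$, where $g''$ is a multiple of 1 or of $x$. By (5.1), $g''=0$. So $g'$, of degree at most two, vanishes on $O_1\cup O_2$. Each of the three lines given by $\beta_i=-\frac13$, $\gamma_i=-1$ contains four of these points. By (∗), $g_l=0$.

*The orbit $O_3$.* We now have $g_0S_0=0$ in $K_m$. But $S_0\neq0$ there, since $K_m$ has rank one and $\tilde L$ is finite dimensional. So $g_0$ vanishes on $O_3$, as well as on $C$ and $O_1$. Each of the three lines given by $\beta_i=-\frac13$, $\gamma_i=0$ contains six of these points. By (∗), $g_0=0$. This contradicts $g_0=\varpi_m\neq0$ on $O_2$. ∎

The class of $\varpi S_0$ in $\mathcal F(L)$ is homogeneous. It vanishes at $\hbar=1$ by Lemma 7, so it is $\hbar$-torsion. By Lemma 8 it is not zero. Together with section 5.1, this proves (b) and completes the proof of the theorem.

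## 6 Conclusions

We have found exactly which $WA_2$ minimal models satisfy the three-point case of the Proposition of [2]. They are the two series $(3,p')$ and $(4,p')$, where (4.2) gives the graded dimension of $\tilde L$ for every representation. In every other model there is a relation among three-point functions whose leading term does not follow from the leading terms of the null vectors and their descendants.

The discrepancy can be a fixed fraction of the answer. Let $p,p'\to\infty$ with all $r_i/p$ and $s_i/p'$ tending to $1/3$, and put $n=pp'/9$. We count states in units of $n^5/1440$. By Proposition 4, $\tilde K$ has $4^5-2\cdot3^5+2=540$ states up to level $4n$. By (3.3), the third null vector removes at most $3^5-2=241$ of them. The fusion coefficients (2.3) add up to only 270. So the lower limit of $\dim\tilde L/\dim\mathcal Z(L)$ is at least $299/270$.

We have not computed $\dim\tilde L$ when (1.1) fails, nor listed all the representations for which it fails. We have also not treated more than three points, or the algebras $WA_n$ with $n>2$. The resolution in Lemma 3 is special to codimension two, so higher rank will need a different argument.
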